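# Absence of Entanglement Growth Singles Out the Dicke Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fully inverted ensemble of $N$ two-level emitters is known to stay separable when it decays in the ideal Dicke limit. Real emitters decay through a general matrix $\Gamma$ of collective rates, which raises the question of how far this result extends. We answer it for every $N$ and every $\Gamma$. Without coherent couplings, the inverted state stays separable at all times if and only if the emitters form independent ideal Dicke ensembles. Every other connected decay matrix entangles every initial state except the ground state, at all late times. We also prove that any array with $\Gamma>0$, with arbitrary dipole–dipole couplings, stays exactly separable for an explicit time after inversion. This time is independent of $N$ for summable couplings and $\Gamma$ bounded away from zero. In free space, almost every arrangement of emitters therefore shows a delayed birth of entanglement.

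## I. Introduction

Which kinds of cooperative emission leave the emitters unentangled? For the model introduced by Dicke [1], in which all emitters couple identically to one radiation channel, the absence of entanglement is now established. Cavities and ordered arrays [2] never realize this model exactly, so it matters whether the conclusion survives outside it.

Wolfe and Yelin [3] certified separability of the Dicke cascade for small $N$, and Yu [4] characterized the separable mixtures of Dicke states. Bassler [5] showed for all $N$ that Dicke decay preserves the separability of such mixtures, and Rosario *et al.* [6] constructed coherent-state decompositions. Bostan [7] gave a constructive proof based on the diffusion equation of Narducci *et al.* [8]. Hartmann [9] proved that the same dynamics entangles tilted coherent spin states at late times. All of these results concern the ideal Dicke generator. Refs. [5, 6] name spatially structured decay as a direction for future work.

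Outside the Dicke limit, entanglement is known in particular settings. Ficek and Tanaś [10] found its delayed birth for two separated atoms. Santos *et al.* [11] identified subradiant modes as a source of late-time entanglement in free-space clouds. Kinetic constraints [12] and local pumping [13] also produce it. We know of no earlier result that decides the question for all decay matrices and all $N$.

In this work we give that classification. We also extend the separability theorem itself to general arrays, over an explicit initial time window. The late-time argument compares the decay rate of a coherence with those of two populations, as in Refs. [9, 10]. The new step is to show that a suitable coherence always exists and is always populated. The early-time argument is inspired by the separability of high-temperature Gibbs states [14, 15] and uses an induction of the type introduced by Dobrushin for polymer models [16].

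## II. The problem statement

Let $\sigma_j=|g\rangle\langle e|_j$, $n_j=\sigma_j^\dagger\sigma_j$ and $n=\sum_j n_j$. Undriven Markovian emission is described by [17]

$$
\dot\rho=\mathcal E\rho-\tfrac12\,(K\rho+\rho K^\dagger),\qquad
\mathcal E\rho=\sum_{i,j}\Gamma_{ij}\,\sigma_j\rho\,\sigma_i^\dagger,\qquad
K=\sum_{i,j}A_{ij}\,\sigma_i^\dagger\sigma_j, \tag{1}
$$

where $A=\Gamma+2\mathrm iJ$. The decay matrix $\Gamma$ is positive semidefinite. The Hermitian matrix $J$ contains detunings and dipole–dipole couplings. The *linewidths* are the real parts of the eigenvalues of $A$, and their mean is $\bar\gamma=\operatorname{tr}\Gamma/N$.

We join emitters $i\ne j$ when $A_{ij}A_{ji}\neq0$, and call the system *connected* if this graph is connected. A *Dicke matrix* has the form $\Gamma_{ij}=\gamma\,e^{\mathrm i(\phi_j-\phi_i)}$ with $\gamma\ge 0$. We absorb its phases into the $\sigma_j$.

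We write $\rho_k(t)$ for the block of $\rho(t)$ with $k$ excitations, and $p_k=\operatorname{tr}\rho_k$. A state is *separable* if it is a mixture of products of single-emitter states. We call it *NPT* if its partial transpose on some single emitter has a negative eigenvalue, which implies entanglement [18]. *Eventually* means at every time beyond some finite time.

The central question is: *for which $\Gamma$, and for how long, does the decaying state remain separable?*

**Theorem 1 (classification).** Let $J=0$ and $N\geq2$, and let the system be connected. Let $\rho(0)$ be any state other than the ground state. Consider the conditions

- (i) $\Gamma$ is a Dicke matrix;
- (ii) $\rho(0)$ is supported on the symmetric subspace;
- (iii) $p_N(0)>0$.

(a) If any of these fails, $\rho(t)$ is eventually NPT.

(b) If all three hold and $\rho(0)$ is a mixture of Dicke states, entangled or not, then $\rho(t)$ is eventually separable. Once separable, it stays so.

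For $J=0$, different connected components evolve independently. This gives the exact range of validity of the theorem of Ref. [5].

**Corollary.** For $J=0$, the fully inverted state remains separable at all times if and only if $\Gamma$ is a direct sum of Dicke matrices.

The next three theorems allow coherent couplings. Let $\lambda$ be the smallest eigenvalue of $\Gamma$, and let $\alpha$ be the largest row or column sum of $|A_{ij}|$.

**Theorem 2 (separable window).** Let $\lambda>0$ and let $J$ be arbitrary. Starting from full inversion, $\rho(t)$ is separable for

$$
0\le t\le \frac{\lambda^2}{400\,\alpha^3}. \tag{2}
$$

**Theorem 3 (coherent couplings).** Suppose that the system is connected, that $|\Gamma_{ij}|^2<\Gamma_{ii}\Gamma_{jj}$ for all $i\ne j$, and that the linewidths are not all equal. Starting from full inversion, $\rho(t)$ is eventually NPT. If $\lambda>0$, the same holds for every initial state with $p_N(0)>0$.

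The condition on the linewidths cannot be dropped: for $\Gamma\propto\mathbb 1$ and any $J$, the inverted state remains a product state.

**Theorem 4 (genuine multipartite entanglement).** Let $N\ge2$. Suppose that $\lambda>0$ is a simple eigenvalue, that its eigenvector $v$ has no zero entry, and that $Jv$ is a multiple of $v$. If $p_N(0)>0$, then eventually $\rho(t)$ is not a mixture of states that factorize across bipartitions.

For $J=0$, these hypotheses hold for almost every positive definite $\Gamma$.

## III. Proof for entanglement outside the Dicke limit

Two emitters show the mechanism [10]. Take $J=0$, $\Gamma_{11}=\Gamma_{22}=1$ and $\Gamma_{12}=b\in(0,1)$. A positive partial transpose requires $|\langle eg|\rho|ge\rangle|^2\le p_0p_2$. After inversion, the subradiant state makes the left side decay as $e^{-2(1-b)t}$, while $p_2=e^{-2t}$. The inequality eventually fails.

For general $N$ there are two obstacles. First, slow states may never be populated, as happens to the dark states of the Dicke model. Second, the single-excitation sector need not be the relevant one. For two weakly coupled Dicke ensembles, for example, every populated single-excitation mode can be superradiant. We must therefore determine which states the cascade reaches and treat all sectors together.

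The next section gives the essential argument. Complete proofs are in Apps. A–E.

## IV. Why only Dicke decay avoids entanglement

1. *Reachable rates.* Let $R_k$ be the slowest decay rate among reachable states with at least $k$ excitations. After inversion, $R_0=0$ and $R_N=N\bar\gamma$ (App. A).
2. *Corners entangle.* Suppose that $2R_k<R_{k-1}+R_{k+1}$. A coherence in sector $k$ then outlives the geometric mean of $p_{k-1}$ and $p_{k+1}$, and the state becomes NPT (App. B).
3. *One slow state suffices.* If some $R_l$ lies below the straight line $l\bar\gamma$, the sequence $R_k$ must have such a corner.
4. *A slow state is reached.* Group the emitters into classes with proportional couplings to the field. The cascade reaches each state in which exactly one class is excited. If there are two or more classes, the variational principle gives a rate below the line (App. C).
5. *The exception.* If there is a single class with unequal coupling strengths, the cascade reaches a dark state. Only equal strengths remain, and that is the Dicke limit.

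## V. Radiated intensity as a witness

The intensity is $I=\sum_{ij}\Gamma_{ij}\langle\sigma_i^\dagger\sigma_j\rangle=-\mathrm d\langle n\rangle/\mathrm dt$. In a product state, put $s_j=\langle\sigma_j\rangle$, so that $|s_j|^2\le\langle n_j\rangle(1-\langle n_j\rangle)$. Then

$$
I=s^\dagger\Gamma s+\sum_j\Gamma_{jj}\big(\langle n_j\rangle-|s_j|^2\big)\ \ge\ \sum_j\Gamma_{jj}\langle n_j\rangle^2 .
$$

Suppose that all $\Gamma_{jj}>0$. By convexity and the Cauchy–Schwarz inequality, every separable state obeys

$$
I\ge\langle n\rangle^2/D,\qquad D=\sum_j\Gamma_{jj}^{-1}. \tag{3}
$$

This witness is of the same type as the spin-squeezing inequalities [19]. Integrating it shows that a separable trajectory has $\langle n\rangle<D/t$. If a mean number $n_\infty>0$ of excitations remains trapped, entanglement must therefore appear by the time $D/n_\infty$.

## VI. Connection to quantum trajectories

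Write $\Gamma_{ij}=\sum_\mu\bar u_{\mu i}u_{\mu j}$ and $L_\mu=\sum_ju_{\mu j}\sigma_j$, so that $\mathcal E\rho=\sum_\mu L_\mu\rho L_\mu^\dagger$. Let $z_\mu$ be independent centered complex Gaussians of variance $t$. The $L_\mu$ commute and $\mathbb E[z^a\bar z^b]=\delta_{ab}\,a!\,t^a$, so

$$
e^{t\mathcal E}\rho=\mathbb E\big[e^{\sum z_\mu L_\mu}\,\rho\,e^{\sum\bar z_\mu L_\mu^\dagger}\big]. \tag{4}
$$

Each $e^{\sum z_\mu L_\mu}$ is a product of single-emitter operators. The jump part of the dynamics therefore preserves separability for every $\Gamma\ge0$. Entanglement requires the evolution between jumps.

For a Dicke matrix with $\gamma=1$, that evolution multiplies the population of the $k$th Dicke state by $e^{-tk(N+1-k)}$. On mixtures of Dicke states it equals $\rho\mapsto\mathbb E[F\rho F]$, where $F=e^{[\xi-(N+1)t]n/2}$ and $\xi$ is a centered real Gaussian of variance $2t$. This $F$ is also a product operator.

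Both parts thus preserve the closed cone of separable mixtures of Dicke states. By the Lie product formula, so does the full evolution. This recovers the preservation theorem of Ref. [5], which is the last sentence of Theorem 1(b).

## VII. Experimental consequence

*Cavities.* A single resonant lossy mode gives $\Gamma_{ij}=\bar c_ic_j$ with $c_j\neq0$, and $J=0$. If the $|c_j|$ are not all equal, the inverted state becomes entangled and its negativity stays bounded away from zero (App. C). Equal couplings combined with any independent loss also lead to entanglement, by Theorem 1(a).

*Free space.* Consider $N\ge2$ identical emitters at distinct positions, with parallel linear dipoles and wave number $k_0$. Then $A_{jj}=\gamma$ and [17]

$$
A_{ij}=-\frac{3\mathrm i\gamma}{2}\,e^{\mathrm i\zeta}\left[\frac{1-\cos^2\vartheta}{\zeta}+(1-3\cos^2\vartheta)\Big(\frac{\mathrm i}{\zeta^2}-\frac1{\zeta^3}\Big)\right].
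$$

Here $\zeta=k_0|\mathbf r_i-\mathbf r_j|$, and $\vartheta$ is the angle between the dipole and the separation. We check the hypotheses of Theorems 2 and 3.

- The bracket never vanishes, so the system is connected.
- The form $v^\dagger\Gamma v$ is an angular average of $|\sum_jv_je^{-\mathrm i\mathbf k\cdot\mathbf r_j}|^2$ with an almost everywhere positive weight. By Rellich's lemma, distinct point sources with a vanishing far field have zero strengths. Hence $\Gamma>0$.
- If all linewidths are equal, then $A-\gamma$ has imaginary spectrum, so $\operatorname{Im}\operatorname{tr}(A-\gamma)^2=4\sum_{i\ne j}\Gamma_{ij}J_{ij}$ vanishes. This sum is real analytic on the connected space of configurations, and it diverges when two emitters approach along the dipole axis. Its zero set therefore has measure zero.

Thus, *for every $N\ge2$ and almost every arrangement in free space, the inverted state is separable throughout the window (2) and entangled at all late times.*

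## VIII. Discussion and Conclusion

Among purely dissipative models of the form (1), permanent separability after inversion characterizes independent Dicke ensembles. Within the Dicke limit, a mixture of Dicke states other than the ground state is eventually separable exactly when it contains some fully inverted population. Initial separability is much more robust, since it holds for every $\Gamma>0$ and every $J$.

Several limitations remain. We give no general bound on the time at which entanglement sets in, and for $\Gamma>0$ the late-time entanglement is exponentially small. The window (2) is not optimized and need not include the superradiant burst. For $J\ne0$, Theorem 3 is a sufficient condition and not a classification. For $J=0$, Theorem 1 leaves open only the states that satisfy (i)–(iii) and carry coherence between Dicke levels. Ref. [9] settles the coherent spin states among them.

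## Appendix A: Reachable states and their decay

Let $|x\rangle$ denote the basis state in which the set $x$ of emitters is excited. Put $G_t=e^{-Kt/2}$. For any initial state, Eq. (1) gives

$$
\rho_k(t)=G_t\rho_k(0)G_t^\dagger+\int_0^tG_{t-s}\,[\mathcal E\rho_{k+1}(s)]\,G_{t-s}^\dagger\,\mathrm ds. \tag{A1}
$$

Let $V_k$ be the span of the ranges of $\rho_k(t)$ over all $t\ge0$.

**Lemma 1.** $V_k$ is the smallest $K$-invariant subspace containing $\operatorname{ran}\rho_k(0)$ and every $L_\mu V_{k+1}$. Starting from full inversion, $\operatorname{ran}\rho_k(t)=V_k$ for all $t>0$.

*Proof.* All terms in (A1) are positive. The range of a sum, or of an integral of a continuous family, of positive operators is the span of their ranges. By analyticity, the vectors $G_\tau w$ with $\tau$ in any interval span the smallest $K$-invariant subspace containing $w$. This proves the first claim. The second follows in the same way by downward induction from the one-dimensional sector $k=N$. ∎

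Let $r_k\ge0$ be the smallest real part of an eigenvalue of $K$ on $V_k$, with $r_k=\infty$ if $V_k=0$. Define

$$
R_0=0,\qquad R_k=\min_{l\ge k}r_l\quad(1\le k\le N).
$$

The sequence $R_k$ is nondecreasing. The blocks $\rho_l$ with $l\geq k$, viewed as operators on $V_l$, obey a closed triangular linear system. Its eigenvalues are $-(a+\bar b)/2$, where $a$ and $b$ are eigenvalues of $K$ on the same $V_l$. Hence, for every $\epsilon>0$,

$$
p_k(t)=O\big(e^{-(R_k-\epsilon)t}\big), \tag{A2}
$$

and $p_k=0$ if $R_k=\infty$.

**Lemma 2.** Let $0<k<N$ and $r_k<R_{k+1}$. Let $U\subseteq V_k$ be the sum of the generalized eigenspaces of $K$ whose eigenvalues have real part $r_k$. There are $\delta>0$ and a nonzero $M\ge0$ with range in $U$ such that

$$
\rho_k(t)=G_tMG_t^\dagger+O\big(e^{-(r_k+\delta)t}\big). \tag{A3}
$$

If $\operatorname{ran}\rho_k(t)=V_k$ for some $t$, then $\operatorname{ran}M=U$.

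*Proof.* Work in $V_k$. Let $\Pi$ be the spectral projector onto $U$, and put $\Pi'=1-\Pi$. Choose $\eta>0$ so that $r_k+2\eta$ is smaller than $R_{k+1}$ and than the real parts of the remaining eigenvalues. By (A1), $\Pi\rho_k(t)\Pi^\dagger=G_tM(t)G_t^\dagger$, where

$$
M(t)=\Pi\rho_k(0)\Pi^\dagger+\int_0^tG_{-s}\Pi\,[\mathcal E\rho_{k+1}(s)]\,\Pi^\dagger G_{-s}^\dagger\,\mathrm ds .
$$

The norm $\|G_{\pm s}\Pi\|^2$ is at most a polynomial times $e^{\mp r_ks}$. By (A2), $M(t)$ therefore increases to a limit $M$, with error $O(e^{-\eta t})$.

Eq. (A1) also gives $\Pi'\rho_k\Pi'^\dagger=O(e^{-(r_k+\eta)t})$. Positivity bounds the cross terms by $\|\Pi\rho_k\Pi'^\dagger\|^2\le\|\Pi\rho_k\Pi^\dagger\|\,\|\Pi'\rho_k\Pi'^\dagger\|$. This proves (A3) for any $0<\delta<\eta/2$.

If $M=0$, then $\Pi\rho_k(t)\Pi^\dagger=0$ for all $t$, which contradicts $\Pi V_k=U\ne0$. If $\rho_k(t)$ has range $V_k$, then $M(t)$ has range $U$, and so does $M\ge M(t)$. ∎

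## Appendix B: Corners force entanglement

Throughout this appendix the system is connected.

**Lemma 3.** A nonzero $K$-invariant subspace of sector $k$ that is spanned by basis states is the whole sector. In particular, no $|x\rangle$ with $0<|x|<N$ is an eigenvector of $K$.

*Proof.* The operator $K$ moves an excitation from $j\in x$ to $i\notin x$ with amplitude $A_{ij}$, and distinct moves give distinct basis states. The spanning set is therefore closed under transpositions along the edges of the graph. These generate all permutations. ∎

Call $k$ a *corner* if $0<k<N$, $R_k<\infty$ and $2R_k<R_{k-1}+R_{k+1}$.

**Lemma 4.** Let $k$ be a corner. Then $\rho(t)$ is eventually NPT in each of the following cases:

1. $J=0$.
2. $R_k<k\bar\gamma$, and $\operatorname{ran}\rho_k(t)=V_k$ for some $t$.

*Proof.* Since $R_{k-1}\le R_k$, a corner has $R_k<R_{k+1}$. Thus $r_k=R_k$, and Lemma 2 applies. We first show that there is $c>0$ such that, for all large $t$,

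$$
\max_{x\ne y}|\langle x|\rho_k(t)|y\rangle|\ge c\,e^{-R_kt}. \tag{B1}
$$

In case 1, $K$ is Hermitian, so $e^{R_kt}\rho_k(t)\to M$. If $M$ were diagonal, its range would contain a basis state, and that state would be an eigenvector of $K$. Lemma 3 excludes this, so (B1) holds.

In case 2, write $K=r_k+2\mathrm i\Omega+Q$ on $U$. Here $\Omega$ is diagonalizable with real spectrum, and $Q$ is nilpotent and commutes with $\Omega$. Let $d\ge0$ be maximal with $Q^d\ne0$. Eq. (A3) gives

$$
t^{-2d}e^{R_kt}\rho_k(t)=e^{-\mathrm i\Omega t}Xe^{\mathrm i\Omega^\dagger t}+o(1),\qquad X=\frac{Q^dM(Q^d)^\dagger}{(2^d\,d!)^2}.
$$

Because $\operatorname{ran}M=U$, the range of $X$ is the nonzero $K$-invariant subspace $Y=Q^dU$. The closure of $\{e^{-\mathrm i\Omega t}\}$ is a compact group that preserves $Y$. The leading term therefore stays in a compact set of positive operators, all with range $Y$.

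Suppose that one of these operators is diagonal. By Lemma 3, $Y$ is then the whole sector, so every eigenvalue of $K$ in the sector has real part $R_k$. But the trace of $K$ in the sector is $\binom{N-1}{k-1}\operatorname{tr}A$, so the mean real part is $k\bar\gamma>R_k$. Hence none of these operators is diagonal, and compactness gives (B1).

Now take $x,y$ attaining the maximum in (B1), and choose $j\in x\setminus y$. The partial transpose on emitter $j$ moves $\langle x|\rho|y\rangle$ to the position $(x\setminus\{j\},\,y\cup\{j\})$. The two corresponding diagonal entries are at most $p_{k-1}$ and $p_{k+1}$. This $2\times2$ principal minor is therefore at most

$$
p_{k-1}(t)\,p_{k+1}(t)-c^2e^{-2R_kt}. \tag{B2}
$$

By (A2) and the corner inequality, it is negative for all large $t$. ∎

**Lemma 5.** If $p_N(0)>0$ and $R_l<l\bar\gamma$ for some $l$, then there is a corner $k$ with $R_k<k\bar\gamma$.

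*Proof.* The sequence $f_k=R_k-k\bar\gamma$ is finite, vanishes at $k=0$ and $k=N$, and has a negative minimum. At its smallest minimizer, $f_{k-1}>f_k$ and $f_{k+1}\ge f_k$. Adding these gives the corner inequality. ∎

## Appendix C: Reaching a subradiant state

Suppose that all $\Gamma_{jj}>0$, as is the case in Theorems 1, 3 and 4. The linear forms $\ell_j(z)=\sum_\mu z_\mu u_{\mu j}$ are then nonzero. Put $i$ and $j$ in the same *class* if $\ell_i$ and $\ell_j$ are proportional. By the equality case of the Cauchy–Schwarz inequality, this means $|\Gamma_{ij}|^2=\Gamma_{ii}\Gamma_{jj}$.

**Lemma 6.** If $p_N(0)>0$, then $|B\rangle\in V_{|B|}$ for every class $B$.

*Proof.* The forms in $B$ have a common kernel, on which no other $\ell_j$ vanishes identically. A complex vector space is not a finite union of proper subspaces. So there is a $z$ for which $\ell_j(z)=0$ exactly when $j\in B$. Then

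$$
\Big(\sum_\mu z_\mu L_\mu\Big)^{N-|B|}|e\cdots e\rangle=(N-|B|)!\prod_{j\notin B}\ell_j(z)\;|B\rangle ,
$$

and the left side lies in $V_{|B|}$ by Lemma 1. ∎

### Proof of Theorem 1(a)

By case 1 of Lemma 4, it suffices to find a corner. If $p_N(0)=0$, the highest initially occupied sector $k$ has $0<k<N$ and $R_{k+1}=\infty$, so it is a corner.

Now let $p_N(0)>0$. By Lemma 5, it suffices to find $l$ with $R_l<l\bar\gamma$. There are three cases.

*At least two classes.* Choose the class $B$ on which the average of $\Gamma_{jj}$ is smallest. Then

$$
\langle B|K|B\rangle=\sum_{j\in B}\Gamma_{jj}\le|B|\,\bar\gamma .
$$

The vector $|B\rangle$ lies in the invariant subspace $V_{|B|}$ by Lemma 6. It is not an eigenvector of the Hermitian operator $K$, by Lemma 3. The variational inequality is therefore strict, and $R_{|B|}\le r_{|B|}<|B|\bar\gamma$.

*One class, and (i) fails.* There is a single jump operator $L=\sum_jc_j\sigma_j$, with nonzero $c_j$ whose moduli are not all equal. The space $V_1$ contains

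$$
w=\sum_jc_j^{-1}|\{j\}\rangle\ \propto\ L^{N-1}|e\cdots e\rangle
\qquad\text{and}\qquad
Kw=N\sum_j\bar c_j|\{j\}\rangle .
$$

These vectors are linearly independent. Since $L$ maps $V_1$ into a one-dimensional space, it annihilates a nonzero vector of $V_1$. Hence $R_1=0<\bar\gamma$.

*Condition (i) holds and (ii) fails.* The weight outside the symmetric subspace is positive and conserved, so $1-p_0(t)$ does not tend to zero. By (A2), $R_1=0<\bar\gamma$. (For permutation-invariant initial states, entanglement of the steady state in this case was noted in Ref. [13].) ∎

*Persistence.* Suppose that $J=0$ and $R_1=0$, as for a cavity with unequal couplings. The largest $k$ with $R_k=0$ is a corner. For this $k$, (B2) is eventually below $-c^2/2$. The entries of the $2\times2$ block are bounded, so its negative eigenvalue stays bounded away from zero, and so does the negativity.

### Proof of Theorem 3

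Every class is a single emitter, so by Lemma 6, $V_1$ is the whole single-excitation sector. There $K$ acts as $A$. The linewidths have mean $\bar\gamma$ and are not all equal, so $R_1<\bar\gamma$. Lemma 5 gives a corner with $R_k<k\bar\gamma$. By Lemma 1, case 2 of Lemma 4 applies.

If $\lambda>0$, every $\sigma_j$ is a linear combination of the $L_\mu$. The blocks $\rho_k^{\rm inv}(t)$ obtained from full inversion then have full rank for $t>0$. For any other initial state, (A1) gives $\rho_k(t)\ge p_N(0)\rho_k^{\rm inv}(t)$. The same argument therefore applies whenever $p_N(0)>0$. ∎

### Proof of Theorem 4

As just shown, each $V_k$ is the whole sector. Both $v$ and its orthogonal complement are invariant under $\Gamma$ and $J$. Hence $r_1=\lambda$, and for $k=1$ the space $U$ is spanned by $|v\rangle=\sum_jv_j|\{j\}\rangle$.

The Hermitian part of $K-\lambda n$ is $\sum_{ij}(\Gamma-\lambda)_{ij}\sigma_i^\dagger\sigma_j\ge0$. A null vector $\psi$ of this operator satisfies $\sigma_j\psi=v_j\chi$ for all $j$, with a single vector $\chi$. Since $\sigma_j^2=0$ and $v_j\ne0$, every $\sigma_j$ annihilates $\chi$. So $\chi$ is a multiple of the ground state, and $\psi$ has at most one excitation. It follows that $r_l>l\lambda$, and hence $R_l>l\lambda$, for all $l\ge2$.

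Choose $\nu$ with $\lambda<\nu<\min_{l\ge2}R_l/l$. Lemma 2 and (A2) give

$$
e^{-(\nu-\lambda)t}\,e^{\nu tn/2}\rho(t)\,e^{\nu tn/2}\ \longrightarrow\ c\,|v\rangle\langle v|,\qquad c>0 .
$$

The blocks between different sectors vanish in this limit by positivity. The vector $|v\rangle$ is entangled across every bipartition. The cone of biseparable operators is closed and invariant under conjugation by the product operator $e^{\nu tn/2}$. Therefore $\rho(t)$ eventually lies outside it. ∎

## Appendix D: Finite-time disentanglement in the Dicke limit

We prove the first claim of Theorem 1(b). The second was proved in Sec. VI.

We use Yu's criterion [4]. Let $m_k$ equal $p_k/\binom Nk$ up to a common positive factor. A mixture of Dicke states is separable if and only if the Hankel matrices

$$
H^0=[m_{a+b}]_{a,b=0}^{\lfloor N/2\rfloor},\qquad H^1=[m_{a+b+1}]_{a,b=0}^{\lfloor (N-1)/2\rfloor}
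$$

are both positive semidefinite.

Set $\gamma=1$, $y_k=e^{Nt}p_k$ and $m_k=y_k/\binom Nk$. The Dicke rate equations become

$$
\dot y_k=(N-k)\big[(k+1)y_{k+1}-(k-1)y_k\big],\qquad y_N=p_N(0).
$$

Downward induction gives $y_k\to p_N(0)\,N(N-1)/[k(k-1)]$ for $2\le k\le N$. Equivalently,

$$
m_k\ \longrightarrow\ p_N(0)\,(N-1)\int_0^1x^{k-2}(1-x)^{N-k}\,\mathrm dx . \tag{D1}
$$

Moreover, $m_1\sim ct$ with $c>0$, and $m_0\sim e^{Nt}$.

Delete row and column $0$ from $H^0$ and $H^1$. By (D1), each remaining matrix converges to a Gram matrix of distinct powers of $x/(1-x)$ with respect to a positive density. These limits are positive definite.

The Schur complements of the remaining matrices in $H^0$ and $H^1$ are $m_0-O(t^2)$ and $m_1-O(1)$, respectively. Both are eventually positive. Hence both Hankel matrices are eventually positive definite. ∎

## Appendix E: The separable window

We prove Theorem 2. Fix $t>0$ with $\theta:=\alpha^3t/\lambda^2\le1/400$. Note that $\alpha\ge\lambda$, and that the row and column sums of $|\Gamma_{ij}|$ are at most $\alpha$ because $\Gamma=(A+A^\dagger)/2$.

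*Plan of the proof.*

1. Factor out the jump evolution, which preserves separability.
2. Expand what remains in connected clusters of emitters.
3. Bound the total weight of the clusters through any one emitter.
4. Add the emitters one at a time, staying inside the separable cone.

### 1. Interaction picture

Let $a_j$, $a_j^+$ and $d_j$ denote left multiplication by $\sigma_j$, $\sigma_j^\dagger$ and $2n_j-1$. Let $b_j$ denote right multiplication by $\sigma_j^\dagger$. Then $\mathcal E=\sum_ja_j\beta_j$ with $\beta_j=\sum_l\Gamma_{lj}b_l$. The $a_j$ commute with $\mathcal E$, and $a_i^2=0$ gives

$$
e^{-s\mathcal E}a_i^+e^{s\mathcal E}=(1-s\beta_ia_i)\,a_i^+\,(1+s\beta_ia_i)=a_i^++s\beta_id_i-s^2\beta_i^2a_i .
$$

Let $\Phi(X)=FXF$ with $F=\big(|e\rangle\langle e|+(\lambda t)^{-1/2}|g\rangle\langle g|\big)^{\otimes N}$. Conjugation by $\Phi$ multiplies $a_j$ and $b_j$ by $(\lambda t)^{-1/2}$, multiplies $a_j^+$ by $(\lambda t)^{1/2}$, and fixes $d_j$.

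The operator $\tau(s)=\Phi e^{-s\mathcal E}\rho(s)$ starts at $|e\rangle\langle e|^{\otimes N}$ and obeys

$$
\frac{\mathrm d\tau}{\mathrm ds}=-\frac12\sum_{i,j}A_{ij}\Big[a_i^++\frac{s}{\lambda t}\beta_id_i-\Big(\frac{s}{\lambda t}\Big)^2\beta_i^2a_i\Big]a_j\,\tau+\text{H.c.} \tag{E1}
$$

Split $\mathcal E=\lambda\mathcal E_0+\mathcal E'$, where $\mathcal E_0=\sum_ja_jb_j$ and $\mathcal E'$ is the jump map of $\Gamma-\lambda\ge0$. The two parts commute, so

$$
\rho(t)=e^{t\mathcal E'}\Phi^{-1}(Z),\qquad Z:=e^{\mathcal E_0}\tau(t).
$$

By Eq. (4), it suffices to prove that $Z$ is separable.

### 2. Cluster expansion

Expand the $\beta_i$ in (E1). The generator becomes a sum of monomials, each labeled by $q=2$, $3$ or $4$ emitter indices. The Hermitian conjugate terms are counted as separate monomials. The *support* of a monomial is its set of indices. Each monomial maps a matrix unit $|x\rangle\langle y|$ to zero or, up to sign, to another matrix unit.

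For a monomial $m$, let $w_m$ be the integral over $0\le s\le t$ of the modulus of its coefficient. Fix an emitter $j$. It can occupy any of the $q$ index positions, and each remaining index sum contributes at most $\alpha$. Therefore

$$
\sum_{m\ni j,\ q_m=2}w_m\le2\theta,\qquad
\sum_{m\ni j,\ q_m=3}w_m\le\tfrac32\theta,\qquad
\sum_{m\ni j,\ q_m=4}w_m\le\tfrac43\theta .
$$

In particular $e^{w_m}-1\le1.01\,w_m$. With $f_m=2^{q_m}(e^{w_m}-1)$, we obtain

$$
\sum_{m\ni j}2^{q_m-1}f_m\le1.01\,\big(16+48+\tfrac{512}3\big)\,\theta<0.6<\ln2 . \tag{E2}
$$

Call a set of monomials a *cluster* if it is connected through overlapping supports. Split each term of the absolutely convergent Dyson series of (E1) into its maximal clusters. Monomials with disjoint supports commute, and summing over their interleavings factorizes the time-ordered integrals. Since $e^{\mathcal E_0}$ acts on each emitter separately, $Z=Z_{\{1,\dots,N\}}$, where

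$$
Z_\Lambda=\sum_{\substack{\{P_1,\dots,P_r\}\\ \text{disjoint subsets of }\Lambda}}W_{P_1}\otimes\cdots\otimes W_{P_r}\otimes\mathbb 1_{\Lambda\setminus\bigcup P_i}. \tag{E3}
$$

The empty family is included. To obtain $W_P$, sum all Dyson terms whose monomials form one cluster with support $P$, apply the sum to $|e\rangle\langle e|^{\otimes P}$, and then apply $e^{\mathcal E_0}$. Conjugate terms have equal supports, so $W_P$ is Hermitian.

On one emitter, $e^{\mathcal E_0}$ sends $|e\rangle\langle e|$ to $\mathbb 1$ and fixes the other matrix units. Hence $W_P$ is a linear combination of tensor products of operators of norm at most one.

The Dyson terms in which each monomial $m$ occurs $k_m$ times have total absolute weight at most $\prod_mw_m^{k_m}/k_m!$. The absolute values of the coefficients in $W_P$ therefore sum to at most

$$
\omega_P=\sum_{\text{clusters }C\text{ with support }P}\ \prod_{m\in C}(e^{w_m}-1).
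$$

### 3. Total cluster weight

Let $S_j^{(r)}$ be $1$ plus the sum of $\prod_{m\in C}f_m$ over all clusters $C$ that cover $j$ and have at most $r$ monomials. We show by induction that $S_j^{(r)}\le2$ for all $j$, starting from $S_j^{(0)}=1$.

Remove from such a cluster the monomials that contain $j$. What remains splits into clusters with disjoint supports and at most $r-1$ monomials each. Attach each of them, by a fixed rule, to one removed monomial at a shared emitter other than $j$. Each pair of a removed monomial and one of its emitters receives at most one cluster, and these data determine $C$. By the induction hypothesis and (E2),

$$
S_j^{(r)}\le\prod_{m\ni j}\big(1+2^{q_m-1}f_m\big)\le2 .
$$

A cluster with support $P$ has $2^{|P|}\le\prod_{m\in C}2^{q_m}$. It follows that, for every $j$,

$$
\sum_{P\ni j}2^{|P|}\omega_P\le1. \tag{E4}
$$

### 4. Completion of the proof

Write $X\succeq Y$ if $X-Y$ is a sum of tensor products of positive single-emitter operators.

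Let $O$ be a tensor product of single-emitter operators of norm at most one. Then $\mathbb 1+\frac12(O+O^\dagger)\succeq0$. Indeed, each factor is a convex combination of unitaries, and for a product of unitaries this operator is nonnegative and diagonal in a product basis. Since $W_P$ is Hermitian and the phases of its coefficients can be absorbed into the products, we obtain

$$
W_P\succeq-\omega_P\,\mathbb 1_P. \tag{E5}
$$

We claim that for every $\Lambda$ and every $j\in\Lambda$,

$$
Z_\Lambda\succeq\tfrac12\,\mathbb 1_j\otimes Z_{\Lambda\setminus j}\succeq0 . \tag{E6}
$$

We use induction on $|\Lambda|$, starting from $Z_\emptyset=1$. Eq. (E3) gives the recursion

$$
Z_\Lambda=\mathbb 1_j\otimes Z_{\Lambda\setminus j}+\sum_{j\in P\subseteq\Lambda}W_P\otimes Z_{\Lambda\setminus P}.
$$

The induction hypothesis gives $Z_{\Lambda\setminus P}\succeq0$. Applied $|P|-1$ times, it also gives $2^{|P|-1}Z_{\Lambda\setminus j}\succeq\mathbb 1_{P\setminus j}\otimes Z_{\Lambda\setminus P}$. Combining these with (E5) and (E4),

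$$
Z_\Lambda\succeq\Big(1-\sum_{P\ni j}2^{|P|-1}\omega_P\Big)\,\mathbb 1_j\otimes Z_{\Lambda\setminus j}\succeq\tfrac12\,\mathbb 1_j\otimes Z_{\Lambda\setminus j}.
$$

This proves (E6). Hence $Z$ is separable, and so is $\rho(t)$. ∎
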